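\documentclass[twocolumn,aps,prl]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Optimal key rate of decoy-state quantum key distribution\\ with intensity errors of any size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known decoy-state formulas for an error pattern known to Eve confine the intensity of all, or nearly all, pulses to a narrow interval. We remove this restriction and determine what the errors cost. Suppose a pulse can be too strong by a factor $u$ or too weak by a factor $d$. However large these factors are, two intensity settings give a composably secure key at every bit error rate below 11\%. The key rate is of order $\eta\ln(ud)/(u^3d^2)$, where $\eta$ is the transmittance. An explicit attack shows that, on a noisy channel, no choice of intensities and no classical post-processing improves this order. The same law holds for unbounded errors, with $u$ and $d$ read from the tails at one critical quantile. This fixes the optimal loss dependence for log-normal and power-law errors. For bounded errors and a noiseless channel we find the optimal rate exactly.
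\end{abstract}

\maketitle

{\em Introduction.---\/}
Quantum key distribution (QKD) \cite{BB84} with laser pulses is exposed to photon-number splitting \cite{PNS}. The decoy-state method \cite{H03,decoy}, combined with the tagging argument of Ref.~\cite{GLLP}, restores a key rate proportional to the transmittance $\eta$. Wang, Peng, Zhang and Pan \cite{WPZP} showed that the original method fails when Eve knows the pattern of the intensity errors. They repaired it under two conditions: the errors obey known bounds, and the bounds are not too wide.

Later work added statistical fluctuations \cite{WYPP}, a limited number of pulses outside the bounds \cite{Miz}, and dependence on earlier settings \cite{Zap}. Numerical frameworks now give lower bounds on the key rate for many imperfect devices \cite{num}. Large errors are known to be tolerable in two special cases. In one, the photon-number distribution may be averaged over the errors \cite{avg,Sixto}. In the other, the ratios of the intensities are exact \cite{WPP}. Neither covers the general situation of Ref.~\cite{WPZP}. Upper bounds valid for all post-processing are known for exact sources \cite{Curty}. To our knowledge, the best possible rate with an inexact source has not been determined.

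Here we drop both conditions of Ref.~\cite{WPZP}. We first give an attack that limits every decoy-state BB84 protocol. We then give a finite-size security proof whose rate meets this limit up to a constant factor. The result is the Theorem below, and Table~\ref{tab} lists its consequences.

{\em Existing theory.---\/}
In each of $N$ time slots Alice independently draws a basis, a uniform bit and a nominal intensity $x$ from a finite set of {\em settings}. In slot $i$ she emits a phase-randomized coherent pulse in the chosen BB84 state, with actual intensity $\alpha=\kappa_i(x)x$. It contains $k$ photons with probability
\begin{equation}
P_k(\alpha)=e^{-\alpha}\alpha^k/k!.
\end{equation}
The {\em error pattern} $\{\kappa_i(x)\}$ is fixed before Alice makes any choice. It may be correlated in any way and may differ between settings. Eve knows it, and Alice and Bob do not.

Bob picks a random basis and records 0, 1 or no count. The probability of a count does not depend on his basis, and his losses are attributed to Eve. After the transmission, all settings, bases and positions of counts are announced.

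We compare protocols on the following {\em reference data}. The slots are independent, and setting $x$ has counting rate
\begin{equation}
S(x)=1-e^{-\eta x}.
\end{equation}
The bit error rate is $t$ for equal bases, and the bits are uncorrelated for unequal bases. Security must hold for all data. The reference data serve only to evaluate the rate.

Reference~\cite{WPZP} uses the vacuum, a weak setting $\mu$ and a bright setting $\mu'$, with counting rates $S_0,S,S'$. Let $a_{ki}\in[a_k^L,a_k^U]$ and $a'_{ki}\in[a_k'^L,a_k'^U]$ be the $k$-photon probabilities of $\mu$ and $\mu'$ in slot $i$. Given the photon number $k_i$, the pulse carries no further information on the setting. Bayes' rule then gives, asymptotically,
\begin{equation}\label{weights}
S=\sum_i a_{k_i i}\,\omega_i,\qquad S'=\sum_i a'_{k_i i}\,\omega_i .
\end{equation}
The sums run over all counts, and $1/(N\omega_i)$ is the overall probability of $k_i$ photons in slot $i$. Let $s_k$ be the sum of $\omega_i$ over the $k$-photon counts, so that $s_0=S_0$. If
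\begin{equation}\label{ratio}
a_k'^L/a_k^U\ge a_2'^L/a_2^U>a_1'^L/a_1^U\qquad(k\ge2),
\end{equation}
then $s_1$ is at least
\begin{equation}\label{s1}
s_1^L=\frac{a_2'^L(S-a_0^US_0)-a_2^U(S'-a_0'^LS_0)}{a_2'^La_1^U-a_1'^La_2^U}.
\end{equation}
The single-photon fractions of the weak and bright counts therefore obey \cite{WPZP}
\begin{equation}\label{old}
\Delta_1\ge a_1^Ls_1^L/S,\qquad \Delta_1'\ge a_1'^Ls_1^L/S'.
\end{equation}
A setting with single-photon fraction $\Delta_1$ yields $\Delta_1[1-H(t_1)]-H(t)$ key bits per sifted count \cite{GLLP}. Here $t_1$ is the single-photon phase-error rate, and $H$ is the binary entropy, set to 1 above $1/2$.

These formulas cannot handle large errors. Let $1/d\le\kappa\le u$ with $u,d\ge1$, and write $r=ud$. The reference data also arise from $\kappa\equiv u$ and transmittance $\eta/u$, so $s_1^L\le\eta/u$. For a setting $x$ we have $a_1^L\le P_1(x/d)$ and $S(x)\ge\eta xe^{-\eta x}$. Hence, for $\eta\le1/d$, both bounds in Eq.~(\ref{old}) are at most $1/r$. They certify no key once $r\ge1/H(t)$, whatever the intensities. The estimates of Refs.~\cite{WYPP,Miz} are also proportional to the smallest allowed single-photon probability.

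{\em The consequence of large intensity errors.---\/}
To include unbounded errors, we describe the source by two nonincreasing functions $U,D:(0,1]\to[1,\infty]$. A pattern is {\em admissible} if, for every setting and every $f$, at most $fN$ slots have $\kappa>U(f)$ and at most $fN$ slots have $\kappa<1/D(f)$. Bounded errors correspond to constant $U$ and $D$. We define
\begin{equation}
V(f)=\int_0^fU(f')^2df',\qquad \delta=1-\frac1{D(1)},
\end{equation}
and assume $V(1)<\infty$ and $\delta>0$. The latter says that every pulse may be slightly too weak. For $u,d\ge1$ with $ud>1$ we write throughout
\begin{equation}
r=ud,\qquad y=2\ln r,\qquad \Lambda=\frac{ud^2}{\ln r}.
\end{equation}

Let $R^*$ be the supremum of the asymptotic key rate per slot on the reference data. It is taken over all finite sets of settings, all probabilities of settings and bases, and all one-way or two-way classical post-processing. The protocol must be secure for every admissible pattern and every attack.

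{\bf Proposition 1}: Let $0<t<1/2$. Choose $u,d\ge1$ and put $f=\eta\Lambda$. Suppose that $u\le U(f)$, $d\le D(f)$ and
\begin{equation}\label{hyp}
r\ge\max\{50,2/t\},\quad \delta r\ge12\ln r,\quad fu\le\tfrac1{10}.
\end{equation}
Then
\begin{equation}\label{upper}
R^*\le\frac6\delta\,\frac{\eta\ln r}{u^3d^2}=\frac{6\eta^2}{\delta fu^2}.
\end{equation}

To prove this, we reproduce the reference data exactly while making every setting above $x_c=6/(\delta\Lambda u^2)$ useless for the key. Since $fu=\eta r^2/\ln r$, Eq.~(\ref{hyp}) implies
\begin{equation}\label{small}
\begin{gathered}
\eta\le\frac{\delta}{120r},\qquad e^{\eta y}\le1.01,\qquad \frac1r\le\frac\delta{40},\\
x_cu\le0.01,\qquad\delta\Lambda\ge12 .
\end{gathered}
\end{equation}

{\em The attack.} Each slot is independently assigned type 1, 2 or 0, with probabilities
\begin{equation}
w_1=2\eta/u,\quad w_2=\delta f/2,\quad w_0=1-w_1-w_2 .
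\end{equation}
As $w_1=2f\ln r/r^2$, we have $w_1+w_2<f$ and $w_0\ge0.9$. We shall use $\kappa\in[1-\delta,1]$ in type 0 and $\kappa\in[1/d,u]$ in types 1 and 2. Then no slot violates the limits $U(f')$ and $1/D(f')$ for $f'\le f$. For $f'>f$, only types 1 and 2 can do so. The pattern is thus admissible with probability tending to one.

Eve measures the photon number $k$. She blocks pulses with $k\le1$ and passes those with $k\ge2$ with probability $1-(1-\eta)^k$. There are two exceptions: she always passes $k=1$ in type 1, and $k=2$ in type 2. To pass a pulse, she delivers one photon to Bob without loss and keeps the rest. With probability $t$ she applies $\sigma_y$ to the delivered photon, which flips the bit in both bases. The error statistics are then those of the reference data.

It remains to match the counting rates. The rule for $k\ge2$ contributes
\begin{equation}\label{B}
B(\alpha)=S(\alpha)-\eta P_1(\alpha),
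\end{equation}
which increases with $\alpha$ and is at most $\eta\alpha$. Fix a setting $x>0$, and let $\alpha_j$ be its intensity in type $j$. Its counting rate exceeds $S(x)$ by
\begin{align}
E={}&\sum_{j=0}^2w_j[B(\alpha_j)-B(x)]-\eta P_1(x)\nonumber\\
&+w_1P_1(\alpha_1)+(1-\eta)^2w_2P_2(\alpha_2).
\end{align}
We give one choice of the $\alpha_j$ with $E\le0$ and another with $E\ge0$. A suitable random selection between them, made independently for each slot and setting, gives exactly $S(x)$.

{\em The choice with $E\le0$.} Take $\alpha_0=(1-\delta)x$ and
\begin{equation}\label{low}
\alpha_1=\begin{cases}x/d,&x<y,\\ x,&x\ge y,\end{cases}\quad
\alpha_2=\begin{cases}x/d,&xu<y,\\ \max\{x,y\},&xu\ge y.\end{cases}
\end{equation}
Thus the two-photon probability is kept small by making the pulse either too weak or too strong. Put $\theta=\eta xe^{-\eta x}\le S(x)$.

(i) The type-0 term and $-\eta P_1(x)$ add up to at most $w_0[S(\alpha_0)-S(x)]$. By concavity of $S$, this is at most $-0.9\,\delta\theta$.

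(ii) We have $B(\alpha_1)\le B(x)$ and
\begin{equation}\label{single}
w_1P_1(\alpha_1)\le2\theta/r\le0.05\,\delta\theta .
\end{equation}
For $x<y$ this follows from $\eta\le1/d$. For $x\ge y$ it follows from $e^{-(1-\eta)x}\le1.01/r^2$.

(iii) If $xu<y$, then $P_2(\alpha_2)\le x^2/(2d^2)\le x/\Lambda$. If $x<y\le xu$, then $P_2(\alpha_2)=y^2/(2r^2)\le x/\Lambda$. In both cases $x/\Lambda\le1.01\,\theta/f$. If $x\ge y$, then
\[
P_2(x)=\frac\theta{2\eta}\,xe^{-(1-\eta)x}\le\frac{1.01\,\theta y}{2\eta r^2}\le\frac{1.01\,\theta}f .
\]
So always $w_2P_2(\alpha_2)\le0.51\,\delta\theta$.

(iv) The term $w_2[B(\alpha_2)-B(x)]$ is positive only for $x<y\le xu$. It is then at most $w_2\eta xu\le0.06\,\delta\theta$.

Adding (i)--(iv) gives $E<0$.

{\em The choice with $E\ge0$.} Take $\alpha_0=x$. For $x\le x_c$ take $\alpha_1=xu$ and $\alpha_2=x$. Then $E\ge\eta x(2e^{-xu}-1)>0$.

For $x>x_c$ keep $\alpha_1$ as in Eq.~(\ref{low}), and take $\alpha_2=\max\{x,\min\{xu,1\}\}$. With $T=\delta\Lambda P_2(\alpha_2)/(2x)$,
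\begin{equation}\label{high}
E/(\eta x)\ge(1-\eta)^2T-e^{-x}-w_1{\bf 1}_{x<y}.
\end{equation}
For $x_c<x\le1/u$, the quantity $T=\delta\Lambda xu^2e^{-xu}/4$ increases with $x$, so $T\ge1.5\,e^{-0.01}$. For $1/u\le x\le1$ we have $T\ge\delta\Lambda/(4e)>1.1$. For $x\ge1$ we have $T=\delta\Lambda xe^{-x}/4\ge3e^{-x}$. If $1\le x<y$, then also $T\ge\delta\Lambda ye^{-y}/4=\delta/(2u)\ge3w_1$. Since $\eta\le1/6000$, the right side of Eq.~(\ref{high}) is positive in every case.

{\em The key.} After the announcements Eve measures her stored photons. She then knows both bits of every sifted count with $k\ge2$. We use the following bound \cite{MW}. For independent copies of classical variables held by Alice, Bob and Eve, the key rate of any public-discussion protocol is at most the mutual information of Alice and Bob conditioned on $F$. Here $F$ is any variable that Eve generates from her own.

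Let $F$ contain the announcements for the slot. Slots without a sifted count contribute nothing. Consider a sifted count with $x>x_c$. Both choices above satisfy Eq.~(\ref{single}), so the single-photon fraction is $\Delta_1\le2/r\le t$. As in convex-combination attacks \cite{CC}, Eve merges the events that she does not know with some that she knows. She gives the label ``?'' to every single-photon count. She gives it to each flipped multi-photon count with probability
\[
\frac{\Delta_1(1-2t)}{(1-\Delta_1)t}\le1 .
\]
All other counts are labeled by their two bits. We add the label to $F$.

Among the counts labeled ``?'', flipped and unflipped ones have equal weight $\Delta_1(1-t)$. The two bits are therefore independent given any label. Only settings $x\le x_c$ remain, and they contribute at most $S(x)\le\eta x_c$ bits per slot. This proves Eq.~(\ref{upper}). $\square$

We shall also use the elementary bound $R^*\le\eta$. It follows by taking $\kappa\equiv1$ and letting Eve pass every $k$ with probability $1-(1-\eta)^k$. Only single-photon counts then contribute.

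{\em Remark on Proposition 1.---\/}
The condition $t>0$ is essential. Without noise the rate is larger by a factor of order $r$, and it can be found exactly.

{\bf Proposition 2}: Let $U\equiv u$, $D\equiv d$, $t=0$ and $z_0=\ln r/(r-1)$. For all sufficiently small $\eta$,
\begin{equation}\label{exact}
R^*=\frac\eta u\,z_0e^{-z_0}.
\end{equation}

Note that $P_1(z_0)=P_1(rz_0)$. For the lower bound take $\mu'=rz_0/u$ and $\mu u<z_0$. Then $a_k'^L=P_k(z_0)$ and $a_k^U=P_k(\mu u)$ for $k\ge1$, and Eq.~(\ref{ratio}) holds. As $\mu\to0$, Eq.~(\ref{s1}) gives $s_1^L\to\eta/u$. By Eq.~(\ref{old}), the key from the bright pulses approaches Eq.~(\ref{exact}).

For the upper bound put $w=\eta/u$ and $z=xu$. Then $S(x)=1-e^{-wz}$, and the allowed intensities form the interval $[z/r,z]$. Eve uses type 1 with probability $w$ and type 0 otherwise. She passes $k\ge2$ as a channel of transmittance $rw$ would. Let $\tilde B$ be the function (\ref{B}) for that transmittance. The counting rate is
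\[
G=(1-w)\tilde B(\alpha_0)+w\tilde B(\alpha_1)+wP_1(\alpha_1).
\]
The choice $\alpha_0=\alpha_1=z/r$ gives $G\le S(x)$, and $\alpha_0=\alpha_1=z$ gives $G\ge S(x)$. The single-photon part is at most $wP_1(z_0)$ unless $z_0<\alpha_1<rz_0$. In that case we change $\alpha_1$ as follows.

In the first choice, replace $\alpha_1$ by $rz_0$. Then
\[
[G-S(x)]/w=P_1(z_0)-rP_1(z/r)+O(w),
\]
which is at most $-(r-1)P_1(z_0)+O(w)$. In the second choice, replace $\alpha_1$ by $z_0$. Then
\[
[G-S(x)]/w=P_1(z_0)+rz(1-e^{-z})-z+O(w).
\]
The main term has derivative $r-1-r(1-z)e^{-z}\ge0$, because $z\ge z_0\ge1/r$. It is therefore at least its value at $z_0$, which is $(r-1)z_0(1-e^{-z_0})>0$.

In both cases $z\le r^2z_0$, so the $O(w)$ terms are uniform, and the signs are preserved for small $\eta$. A mixture of the two choices reproduces $S(x)$. Eve knows all multi-photon bits, so $R^*\le wP_1(z_0)$. $\square$

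Thus the formula of Ref.~\cite{WPZP} is optimal at $t=0$. We now show that its failure at $t>0$ and large $r$ can be avoided.

{\em Our solution.---\/}
We take the key from the weak pulses, bound their multi-photon counts from above with the bright pulses, and subtract. For an exact source this is Hwang's original argument \cite{H03}. Its advantage here is that the large uncertainty multiplies only the multi-photon part, which Alice can make small.

The gain is already visible for the general diagonal states of Ref.~\cite{WPZP}. Equation~(\ref{weights}) gives $S\Delta_1\le a_1^Us_1$ and $S(1-\Delta_1)\le a_0^US_0+\sum_{k\ge2}a_k^Us_k$. With Eq.~(\ref{ratio}), it follows that
\[
S'\ge a_0'^LS_0+\frac{a_1'^L}{a_1^U}S\Delta_1+\frac{a_2'^L}{a_2^U}\big[S(1-\Delta_1)-a_0^US_0\big].
\]
Solving for $\Delta_1$ gives
\begin{equation}\label{new}
\Delta_1\ge a_1^Us_1^L/S .
\end{equation}
The factor $a_1^L$ of Eq.~(\ref{old}) has become $a_1^U$, which removes the ceiling $1/r$. The following protocol applies the same idea to unbounded errors and finite $N$.

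{\bf Protocol 1}: Fix $u,d\ge1$ with $r>1$. Alice uses the settings
\begin{equation}\label{settings}
\mu\le\frac{y}{ur},\qquad\mu'=\frac yu
\end{equation}
with probabilities $p$ and $p'=1-p$. Each party picks basis $b\in\{Z,X\}$ with probability $q_b$. Let $n_b$ and $n_b'$ be the numbers of weak and bright counts for which both chose $b$. They compare the weak $X$ counts and find $n_e$ errors. The weak $Z$ counts form the raw key. They correct its errors with a prescribed number $\ell_{\rm EC}$ of bits, then verify and compress it by two-universal hashing.

Call slot $i$ {\em regular} if $\kappa_i(\mu)\le u$ and $1/d\le\kappa_i(\mu')\le u$. A division of the slots of this kind appears in Ref.~\cite{Miz}. We charge the irregular slots only for their multi-photon emissions. All that we need to know about the pattern is a number $W$ with
\begin{equation}\label{W}
\sum_{i\ {\rm irregular}}\kappa_i(\mu)^2\le NW .
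\end{equation}
Define
\begin{equation}
C=\Big(\frac{\mu ur}y\Big)^2r^{2/r},\quad c=\frac{Cp}{p'},\quad \nu_b=\frac{Npq_b^2\mu^2W}2 .
\end{equation}
Fix $\epsilon\in(0,1)$ and $\lambda>0$ with $c(e^\lambda-1)<1$. Let $\lambda'=-\ln[1-c(e^\lambda-1)]$ and
\begin{align}
M_b&=\frac{\lambda'n_b'+(e^\lambda-1)\nu_b+\ln(1/\epsilon)}\lambda,\\
m_b&=n_b-M_b,\\
\phi&=\frac{n_e}{m_X}+\sqrt{\Big(\frac1{m_Z}+\frac1{m_X}\Big)\ln\frac1\epsilon}.
\end{align}

{\bf Proposition 3}: Let the final key have length
\begin{equation}\label{length}
\ell=\Big\lfloor m_Z[1-H(\phi)]-\ell_{\rm EC}-\log_2\frac1{2\epsilon_{\rm PA}^2\epsilon_{\rm EV}}\Big\rfloor ,
\end{equation}
and abort unless $m_Z,m_X,\ell>0$. For every pattern obeying Eq.~(\ref{W}), Protocol 1 is $(2\sqrt{3\epsilon}+\epsilon_{\rm PA}+\epsilon_{\rm EV})$-secure against arbitrary attacks.

We use the standard reduction to phase errors, in the form given in Refs.~\cite{Tup,Sixto}. Let $m_Z$ and $\phi$ be functions of the announced data. Suppose that, except with probability $\epsilon'$, the raw key contains at least $m_Z$ single-photon counts and their phase-error rate is at most $\phi$. Then the length (\ref{length}) is $(2\sqrt{\epsilon'}+\epsilon_{\rm PA}+\epsilon_{\rm EV})$-secure. Here $\epsilon_{\rm EV}$ is the failure probability of the verification, and $\epsilon_{\rm PA}>0$ is arbitrary. We verify the hypothesis with $\epsilon'=3\epsilon$.

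In a regular slot the bright intensity $\alpha'$ lies in $[y/r,y]$. For $k\ge2$ we have $P_k(y)/P_k(y/r)\ge r^{k-2}\ge1$. As $P_k$ is unimodal, $P_k(\alpha')\ge P_k(y/r)$. The weak intensity satisfies $\alpha\le\mu u\le y/r$. Hence
\begin{equation}\label{dom}
\frac{P_k(\alpha)}{P_k(\alpha')}\le\Big(\frac{\mu ur}y\Big)^ke^{y/r}\le C\qquad(k\ge2).
\end{equation}

Fix $b$. Let $J$ and $J'$ be the numbers of weak and bright multi-photon counts in regular slots with common basis $b$. Let $J_0$ be the number of weak multi-photon {\em emissions} in irregular slots with common basis $b$.

Condition on all photon numbers, bases, bits and outcomes, and on the settings of the irregular slots. This fixes $J_0$. Given the photon numbers, bases and bits, the emitted state does not depend on the settings. Whatever Eve does, the settings of the regular slots therefore remain independent, with odds $pP_k(\alpha):p'P_k(\alpha')$. By Eq.~(\ref{dom}), a regular multi-photon count is weak with a probability $\pi\le c(1-\pi)$. Thus
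\[
\pi e^\lambda+(1-\pi)e^{-\lambda'}=1+(e^\lambda-1)[\pi-c(1-\pi)]\le1 .
\]
So the conditional mean of $e^{\lambda J-\lambda'J'}$ is at most 1.

Without the conditioning, $J_0$ is a sum of independent indicators. Its mean is at most $\nu_b$, because $\sum_{k\ge2}P_k(\alpha)\le\alpha^2/2$. Consequently
\begin{equation}
\big\langle e^{\lambda(J+J_0)-\lambda'J'}\big\rangle\le\exp[(e^\lambda-1)\nu_b].
\end{equation}
Since $J'\le n_b'$, Markov's inequality gives $J+J_0\le M_b$ except with probability $\epsilon$. Then at least $m_b$ of the $n_b$ counts have $k\le1$.

An empty pulse can be regarded as a single photon in the chosen BB84 state that Eve is told to absorb. This changes neither the data nor her knowledge. All pulses with $k\le1$ may thus be treated as single photons. For these, Alice may keep half of a Bell pair, and Bob may register the count before he fixes his basis. The common basis can then be drawn last. Given that $n$ of these weak counts are in $Z$ and $m$ are in $X$, the latter form a uniformly random subset.

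By Serfling's inequality \cite{Serf}, the phase-error rate of the $Z$ part exceeds the error rate of the $X$ part by more than $v$ with probability at most
\[
\exp\Big[-\frac{2v^2nm^2}{(n+m)(m+1)}\Big]\le\exp\Big[-\frac{v^2nm}{n+m}\Big].
\]
Choose $v$ so that the right side is $\epsilon$. The $X$ part has at most $n_e$ errors. If $n\ge m_Z$ and $m\ge m_X$, then $n_e/m+v\le\phi$. The three failure probabilities add up to $3\epsilon$. $\square$

We now evaluate the rate. Fix $f$ and take $u=U(f)$, $d=D(f)$. At most $3fN$ slots are irregular. The $j$th largest $\kappa_i(\mu)$ is at most $U(f')$ for every $f'<j/N$. Hence any $n$ of the squares sum to at most $NV(n/N)$. As $V$ is concave, Eq.~(\ref{W}) holds with $W=3V(f)$. For bounded errors it holds with $W=0$.

Take $\lambda=N^{-1/4}$ and let $N\to\infty$. On the reference data $S(\mu')\le\eta y/u$, so
\begin{gather}
\frac{M_b}{Npq_b^2}\to CS(\mu')+\frac{\mu^2W}2\le\frac{\mu^2\Gamma}2,\nonumber\\
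\Gamma=r^{2/r}\eta\Lambda u^2+W .
\end{gather}
For $0<\Delta<1$ choose $\mu=(2-\eta)\eta\Delta/\Gamma$. Then $\mu\le y/(ur^2)<1$, so Eq.~(\ref{settings}) holds and $S(\mu)\ge\eta\mu(1-\eta/2)$. It follows that $\lim M_b/n_b\le\Delta$ and $S(\mu)\ge2(1-\eta)\eta^2\Delta/\Gamma$. Correct errors at the Shannon limit, and finally let $p,q_Z\to1$. We obtain
\begin{equation}\label{lower}
R^*\ge2(1-\eta)\,g(t)\,\eta^2/\Gamma,
\end{equation}
where
\[
g(t)=\sup_{0<\Delta<1}\Delta\Big\{(1-\Delta)\Big[1-H\Big(\frac t{1-\Delta}\Big)\Big]-H(t)\Big\}.
\]
The function $g$ does not involve the source. It is positive whenever $2H(t)<1$, that is, up to $t\approx11.0\%$. This is the threshold of the same post-processing with a perfect single-photon source. Combining the two bounds gives our main result.

{\bf Theorem}: Let $t>0$ and $2H(t)<1$. Let $U$ and $D$ be finite and continuous, with $V(f)\le KfU(f)^2$ for some constant $K$ and all $f$. For sufficiently small $\eta$, the equations
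\begin{equation}\label{crit}
f=\frac{\eta\,ud^2}{\ln(ud)},\qquad u=U(f),\quad d=D(f)
\end{equation}
have a solution, and at any solution
\begin{equation}\label{main}
R^*=\Theta\Big(\frac{\eta\ln(ud)}{u^3d^2}\Big).
\end{equation}
The implied constants depend only on $t$, $\delta$ and $K$. For bounded errors satisfying Eq.~(\ref{hyp}),
\begin{equation}\label{explicit}
2(1-\eta)\,r^{-2/r}g(t)\le\frac{u^3d^2}{\eta\ln r}\,R^*\le\frac6\delta .
\end{equation}

To prove this, regard $\Lambda$ as a continuous function of $f$. Since $\Lambda\ge r/\ln r\ge e$, we have $f<\eta\Lambda$ at $f=\eta$. For small $\eta$ the reverse holds at $f=1$, so a solution exists. At a solution, $\Gamma\le(2.1+3K)fu^2$, because $r^{2/r}<2.1$. Equation~(\ref{lower}) then gives the lower bound in Eq.~(\ref{main}).

The function $\Lambda$ is bounded on compact subsets of $(0,1]$, so all solutions tend to zero with $\eta$. Hence $fu\le V(f)\le1/10$ for small $\eta$. The other conditions in Eq.~(\ref{hyp}) hold when $r$ exceeds some $r_0(t,\delta)$, and Proposition 1 then gives the upper bound. If $r\le r_0$, then $\ln r/(u^3d^2)\ge\delta/r_0^3$, and $R^*\le\eta$ suffices. Equation~(\ref{explicit}) combines Eq.~(\ref{upper}) with Eq.~(\ref{lower}) at $W=0$. $\square$

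{\em Application to unbounded errors.---\/}
Equation~(\ref{crit}) tells Alice how far into the tails she must characterize her source. The critical fraction $f$ is, up to a constant, the share of slots in which Eve can pass every two-photon pulse without raising the counting rate of any setting. Table~\ref{tab} gives four cases, with $L=\ln(1/\eta)$.

\begin{table*}
\caption{\label{tab}Order of the optimal key rate as $\eta\to0$, for fixed $t>0$ with $2H(t)<1$. Protocol 1 attains each entry, and no set of intensities or classical post-processing exceeds its order. In the second and third rows the constants depend on the tail parameters.}
\begin{ruledtabular}
\begin{tabular}{lll}
Errors & Description & Order of $R^*$\\
\hline
Bounded & $U=u$, $D=d$ & $\eta\ln(ud)/(u^3d^2)$\\
Log-normal tails & $U=D=\exp[\sigma\sqrt{2\ln(2/f)}]$ & $\eta\sqrt L\,\exp(-5\sigma\sqrt{2L})$\\
Power-law tails & $U\propto f^{-\xi}$, $D\propto f^{-\zeta}$, $0<\xi<1/2$, $\zeta\ge0$ & $\eta^{2-\gamma}L^\gamma$, \ $\gamma=(1-2\xi)/(1+\xi+2\zeta)$\\
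Missing pulses & $U=u$; $D=\infty$ for $f<f_0$, $D=d$ otherwise & $\eta^2/(f_0u^2)$\\
\end{tabular}
\end{ruledtabular}
\end{table*}

For log-normal tails, $U(f')/U(f)\le\exp[\sigma\sqrt{2\ln(f/f')}]$ when $f'\le f$, so $K$ is finite. With $z=\sqrt{2\ln(2/f)}$, Eq.~(\ref{crit}) reads
\[
z^2/2+3\sigma z=L+\ln(4\sigma z).
\]
Thus $z=\sqrt{2L}-3\sigma+o(1)$, and Eq.~(\ref{main}) gives $R^*=\Theta(\eta ze^{-5\sigma z})$. The rate is $\eta^{1+o(1)}$, but a strictly linear rate is impossible.

For power-law tails, $K=1/(1-2\xi)$. Equation~(\ref{crit}) gives $f^{1+\xi+2\zeta}=\Theta(\eta/L)$, and $R^*=\Theta(\eta^2/f^{1-2\xi})$. Every loss exponent between 1 and 2 is therefore the optimal one for some source.

In the last row, a setting may emit nothing in a fraction $f_0\le1/(10u)$ of the slots. Equation~(\ref{lower}) with $f=f_0$ gives the lower bound, since $\Gamma\to3f_0u^2$. For the upper bound apply Proposition 1 with $f=f_0/2$. There $D=\infty$, so we may replace $d$ by the large solution of $\eta\Lambda=f$. Any fixed rate of such failures, if Eve knows where they occur, thus restores the $\eta^2$ scaling of BB84 without decoy states.

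{\em Concluding remark:}
Intensity errors known to Eve need be neither small nor bounded. They leave the 11\% error threshold unchanged, and they reduce the key rate as stated in Eq.~(\ref{main}). Two settings attain this order, and further settings gain at most a constant factor. The best constant for $t>0$ remains open.

Proposition 3 holds for any observed data, including dark counts. The scaling laws refer to the reference data, which have none. As in Ref.~\cite{WPZP}, the errors must not depend on the bit, the basis or earlier settings. The upper bounds assume that settings and bases are announced and that Alice does not monitor individual pulses.

\end{document}
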